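\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\HFL}{\widehat{HFL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title{Satellite links, Dehn surgery and the $L$-space conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Gordon and Hu proved that if a knot exterior contains two non-nested essential tori, then every rational surgery other than a cabling surgery has left-orderable fundamental group and is not an $L$-space. We extend this to links. A satellite of a link $J$ with no braided pattern has no rational $L$-space surgery unless $J$ is a Hopf forest, that is, a split union of unknots and connected sums of Hopf links. Every Hopf forest is a genuine exception. We prove the left-orderable counterpart, for patterns containing a companion of their own, when $J$ is non-split and its linking numbers are even or $\pm1$. Along the way we show that only Hopf forests have $L$-space surgeries for all large coefficients of all signs, and that each vertex of the dual Thurston norm ball of a non-split link is realised by the peripheral translation numbers of an action on the line.
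\end{abstract}

\maketitle

\section{Introduction}

A closed, connected, orientable $3$-manifold is $LO$ if its fundamental group is non-trivial and left-orderable, and $NLS$ if it is not a Heegaard Floer $L$-space. According to the $L$-space conjecture \cite{BGW13, Ju15}, for irreducible manifolds each of these properties is equivalent to the existence of a co-oriented taut foliation.

Boyer, Gordon and Hu used slope detection to verify both properties for a large family of surgeries on satellite knots. Their main result \cite[Theorem 3.10]{BGH23} concerns a knot $K \subset S^3$ whose exterior contains two disjoint essential tori, neither of which separates the other from $K$. It says that $K(r)$ is $LO$ and $NLS$ for each $r\in\bQ$ which is not a cabling slope. In particular it applies to composite knots, and so contains Krcatovich's theorem that $L$-space knots are prime \cite{Kr15}. The $NLS$ statement also follows from a stronger theorem of Baker and Motegi: the pattern of a satellite $L$-space knot is a closed braid \cite[Theorem 1.17]{BM19}. The purpose of this paper is to extend these results to links with any number of components.

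We use the following terms. Links lie in $S^3$, and $X(J)$ is the exterior of $J$. A \emph{pattern} is a knot $P$ in a solid torus $V$ which does not lie in a ball. The core of $V$ counts as a closed braid. An \emph{inner companion} of $P$ is a submanifold of $\operatorname{int}V\setminus P$ which is homeomorphic to the exterior of a non-trivial knot and whose boundary is incompressible in $V\setminus P$. Given a link $J=J_1\cup\dots\cup J_m$, the \emph{satellite} of $J$ with patterns $P_1,\dots,P_m$ is obtained by placing $P_i$ in a tubular neighbourhood of $J_i$. In these terms, the knots of \cite[Theorem 3.10]{BGH23} are the satellites of non-trivial knots whose patterns have an inner companion.

The first problem is to find what should replace the word ``non-trivial''. A \emph{Hopf forest} is a link built from the empty link by repeatedly adding either a split unknot or a small meridian of an existing component. These are the forests of unknots of \cite{XZ}. The only one with a single component is the unknot.

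\begin{thm}\label{thm:nls}
Suppose that $J$ is not a Hopf forest, and let $L$ be a satellite of $J$ none of whose patterns is isotopic to a closed braid. Then $L(r)$ is $NLS$ for every $r\in\bQ^m$.
\end{thm}

\begin{thm}\label{thm:lo}
Suppose that $J$ is non-split and is not a Hopf forest, and that each of its pairwise linking numbers is even or $\pm1$. Let $L$ be a satellite of $J$ each of whose patterns has an inner companion. Then $L(r)$ is $LO$ for every $r\in\bQ^m$ such that no $r_i$ is a cabling slope of $P_i$.
\end{thm}

A pattern with an inner companion is never a closed braid (Lemma \ref{lem:pattern}). So for $m=1$ the two theorems reduce to those of Baker--Motegi and Boyer--Gordon--Hu. We use the former theorem, and the proof of the latter, to deal with the patterns. The new work concerns $J$. Taking each pattern to be the connected sum of the core with a non-trivial knot gives the link version of the result on composite knots.

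\begin{cor}
Let $L$ be obtained by tying a non-trivial local knot in each component of a link $J$ which is not a Hopf forest. Then all rational surgeries on $L$ are $NLS$. They are all $LO$ if, in addition, $J$ is non-split and its linking numbers are even or $\pm1$.
\end{cor}

No Hopf forest can be removed from the list of exceptions.

\begin{thm}\label{thm:sharp}
Let $L$ be obtained by tying a right-handed trefoil in each component of a Hopf forest. Then some integer surgery on $L$ is an $L$-space and is not $LO$.
\end{thm}

The proof in \cite{BGH23} rests on the fact, established in \cite{BGH21}, that the meridian of a non-trivial knot is detected by left-orders and by Floer homology. We prove two versions of this for links. Theorem \ref{thm:large} implies that a link whose surgeries are $L$-spaces whenever all coefficients have large absolute value is a Hopf forest. Proposition \ref{prop:detect} shows that the multislope of meridians is detected by a left-order if the dual Thurston norm ball of some non-split sublink has a vertex with no zero coordinate. We find such vertices using link Floer homology.

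The $NLS$ result gives the exact class of companion links, but the $LO$ result falls short of this. The restriction on linking numbers should be unnecessary, and Remark \ref{rem:gap} describes the links that we cannot treat. We also do not prove Theorem \ref{thm:lo} for arbitrary non-braided patterns, even when $m=1$, and we make no claim about taut foliations on $L(r)$.

\subsection*{Organisation of the paper}
Section \ref{sec:prelim} collects the results we use and treats the patterns. Theorem \ref{thm:lo} is proved in Section \ref{sec:lo}, Theorem \ref{thm:nls} in Section \ref{sec:nls}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Floer homology has coefficients in $\bF=\bZ/2$. A \emph{knot manifold} is a compact, connected, orientable, irreducible $3$-manifold whose boundary is an incompressible torus. The Thurston norm of $M$ is denoted $x_M$.

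For an oriented link $J=J_1\cup\dots\cup J_m$, let $T_i$ be the component of $\partial X(J)$ around $J_i$, with meridian $\mu_i$ and Seifert longitude $\lambda_i$. Let $\ell_{ij}$ be the linking numbers, with $\ell_{ii}=0$. We identify $a\in H^1(X(J);\bR)$ with the vector of values $a_i=a(\mu_i)$, write $u_1,\dots,u_m$ for the standard basis, and abbreviate $x_{X(J)}$ to $x_J$. A \emph{vertex} of $J$ is a vertex $e=(e_1,\dots,e_m)$ of the dual norm ball. Equivalently, $x_J(a)=\sum e_ia_i$ for all $a$ in some non-empty open cone.

\subsection{Slope detection and gluing results}

Let $M$ be compact, connected, orientable and irreducible, with boundary a non-empty union of incompressible tori. A left-order on $\bZ^2$ has a slope, namely that of the line dividing the positive elements from the negative ones. A multislope on $\partial M$ is \emph{$LO$-detected} if $\pi_1(M)$ has a left-order all of whose conjugates have the given slope on each boundary torus.

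Let $N$ be the twisted $I$-bundle over the Klein bottle. Its group is $\langle \xi,\eta\mid \xi\eta\xi^{-1}=\eta^{-1}\rangle$, its peripheral subgroup is $\langle \xi^2,\eta\rangle$, and its rational longitude is $\eta$. An \emph{$N$-filling} along a slope attaches a copy of $N$ so that $\eta$ has that slope. We need three facts about rational slopes.

\begin{itemize}
\item[(D1)] A multislope is $LO$-detected if and only if an $N$-filling along it is $LO$ (\cite[Proposition 6.13]{BGH21}, \cite[Proposition 7.11]{BC22}).
\item[(D2)] Cut a closed irreducible manifold along disjoint, separating, incompressible tori, and choose a slope on each torus. If the resulting multislope on every piece is $LO$-detected, the manifold is $LO$ \cite[Theorem 7.6]{BGH21}.
\item[(D3)] The rational longitude of a knot manifold and the meridian of a non-trivial knot are $LO$-detected \cite[Example 6.3, Theorem 1.3]{BGH21}.
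\end{itemize}

We also use the fact that a compact, orientable, irreducible $3$-manifold has left-orderable fundamental group as soon as that group maps non-trivially to a left-orderable group \cite[Theorem 1.1]{BRW05}.

\subsection{$L$-space fillings}

For a compact oriented $M$ with torus boundary, let $\cL(M)$ be the set of slopes whose fillings are $L$-spaces, and let $\cL^\circ(M)$ be its interior. A knot in an $L$-space $W$ is \emph{Floer simple} if its knot Floer homology has dimension $|H_1(W)|$. The \emph{breadth} of an element of $\bZ[H_1(M)]$ with respect to $a\in H^1(M;\bR)$ is the difference between the largest and smallest values of $a$ on its support. The breadth of $0$ is $0$.

\begin{itemize}
\item[(F1)] The union of two knot manifolds $M_1,M_2$ along their boundaries is an $L$-space if and only if every slope lies in $\cL^\circ(M_1)\cup\cL^\circ(M_2)$ \cite[Theorem 1.14]{HRW24}.
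\item[(F2)] Suppose that $M$ has two $L$-space fillings, and let $0\ne a\in H^1(M;\bR)$. Then $\cL(M)$ is either the complement of the rational longitude or a closed interval which misses it. In the second case each endpoint is represented by a class $d\in H_1(\partial M;\bZ)$, possibly not primitive, with $0<a(d)\le x_M(a)$.
\item[(F3)] If $\mu\in\cL^\circ(M)$, the core of the filling $M(\mu)$ is Floer simple. The Euler characteristic of its knot Floer homology is $(1-[\mu])\tau(M)$, where $\tau(M)$ is the Turaev torsion, and this element has breadth at most $x_M(a)+|a(\mu)|$ \cite[\S\S2--3]{RR17}.
\item[(F4)] A Floer simple knot in an $L$-space minimises the rational genus in its homology class \cite[Theorem 1.2]{NW14}. Here the rational genus of a knot with exterior $M$ and meridian $\mu$ is $x_M(a)/2$, where $a(\mu)=1$.
\end{itemize}

Statement (F2) is \cite[Theorem 1.6]{RR17}. That theorem represents the endpoints by differences $g-h$ with $a(g)>a(h)$, where $h$ lies in the support of $\tau(M)$ and $g$ does not. The bound holds because every class whose degree exceeds that of the lowest term of $\tau(M)$ by more than $x_M(a)$ lies in the support. If $M$ is reducible, (F2) and (F3) follow on splitting off a closed summand, which is an $L$-space.

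\subsection{Link Floer homology, Hopf forests and critical links}

The group $\HFL(J)$ is graded by the lattice of vectors $s$ with $s_i\in\bZ+\frac12\sum_j\ell_{ij}$, and its support is symmetric about the origin \cite{OS08a}. If $J$ has no split unknotted component, then by \cite[Theorem 1.1]{OS08b}
\begin{equation}\label{eq:norm}
x_J(a)+\sum_i|a_i|=2\max\Big\{\sum_i s_ia_i \;:\; \HFL(J,s)\ne0\Big\}.
\end{equation}

The \emph{linking graph} of $J$ has a node for each component and an edge for each non-zero $\ell_{ij}$. The \emph{valence} of $J_i$ is $v_i=\sum_j|\ell_{ij}|$. The linking graph of a Hopf forest is a forest, and its non-zero linking numbers are $\pm1$. By the K\"unneth formulas for connected sums and split unions \cite{OS08a},
\begin{equation}\label{eq:forest}
\text{if $J$ is a Hopf forest and $\HFL(J,s)\neq0$, then } |s_i|\le v_i/2 \text{ for all } i.
\end{equation}

Call $J$ \emph{critical} if it is not a Hopf forest but all its proper sublinks are. Every link which is not a Hopf forest has a critical sublink. A critical link is non-split, and is of one of the following types.
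\begin{itemize}
\item[(I)] It is a non-trivial knot.
\item[(II)] It has two components, both unknotted, and $|\ell_{12}|\ge2$.
\item[(III)] All $|\ell_{ij}|\le1$, and the linking graph is a cycle of length $m\ge3$.
\item[(IV)] All $|\ell_{ij}|\le1$, $m\geq 2$, and the linking graph is a forest.
\end{itemize}
Indeed, for $m\ge3$ each two-component sublink is a Hopf forest, and a graph whose proper induced subgraphs are forests is a forest or a cycle. In type (IV) we number the components so that $v_1\le1$, and orient them so that all $\ell_{1j}\ge0$.

\begin{lemma}\label{lem:top}
If $J$ is critical of type {\rm(IV)}, then $\HFL(J,s)\ne0$ for some $s$ with $s_1>v_1/2$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:norm} gives $x_J(u_1)+1\le v_1$. Thus $v_1=1$, say $\ell_{12}=1$, and $x_J(u_1)=0$. Take a norm-minimising surface dual to $u_1$ whose boundary is coherently oriented on each torus. Its boundary consists of one copy of $\lambda_1$ and one of $\mu_2$. Since $J$ is non-split, the surface has no disc components, so these two curves cobound an annulus. Hence $J_1$ is isotopic, in the complement of the other components, to a meridian of $J_2$. This makes $J$ a Hopf forest, a contradiction.
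\end{proof}

\subsection{Surgery on patterns}

Let $P(r)$ denote the result of surgery on $P\subset V$ along a non-meridional slope $r$. By Gabai \cite{Ga89} and Scharlemann \cite{Sch90}, $P(r)$ is a knot manifold except in two cases. In the first, $P$ is a closed braid and $P(r)$ is a solid torus. In the second, $P$ is a cable of a pattern $P'$ and $r$ is the slope of the cabling annulus, which we call a \emph{cabling slope}. Then $P(r)$ is the connected sum of a lens space and a non-integral surgery on $P'$ \cite[\S7]{Go83}.

The next lemma is a reformulation of the argument for \cite[Theorem 3.10]{BGH23}.

\begin{lemma}\label{lem:pattern}
Suppose that $P\subset V$ has an inner companion. Then $P$ is not a closed braid. If $r\in\bQ$ is not a cabling slope, then $P(r)$ is a knot manifold in which the meridian of $V$ is $LO$-detected.
\end{lemma}

\begin{proof}
Embed $V=V_1$ in $S^3$ so that its exterior $X_1$ is a trefoil exterior. Let $X_2$ be the inner companion, and let $V_2$ be the complementary solid torus in $S^3$. By a theorem of Schubert \cite[Proposition 2.1]{Bu06}, each $V_i$ has a meridian disc $D_i$ which misses the other knot exterior. So $\pi_1(X_2)$, which contains $\bZ^2$, injects into the kernel of $\pi_1(V_1\setminus P)\to\pi_1(V_1)$. For a closed braid this kernel is free. Thus $P$ is not a closed braid in $V_1$, and for the same reason it is not one in $V_2$.

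It follows that $P(r)$ is a knot manifold. Hence $P(r)\cup X_1$ is Haken and has no lens space summand, so $r$-surgery on $P\subset V_2$ also yields a knot manifold. Therefore $Y=P(r)\setminus\operatorname{int}X_2$ is irreducible and has incompressible boundary.

Intersection with $D_i$ defines a class $\delta_i\in H^1(V_1\cap V_2)$. Both classes vanish on $\partial D_1$, on $\partial D_2$ and on the meridian of $P$. They are independent, as one sees by evaluating them on the longitudes of $X_1$ and $X_2$. Some non-zero integral combination of them vanishes on $[P]$. It therefore induces a non-zero class in $H^1(Y)$ which vanishes on $\partial D_1$ and $\partial D_2$. So the $N$-filling of $Y$ along these two slopes is irreducible and has positive first Betti number, and hence is $LO$. By (D1) this multislope is $LO$-detected in $Y$. By (D2) and (D3), the manifold $N\cup Y\cup X_2=N\cup P(r)$ is $LO$. Now apply (D1) again.
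\end{proof}

The twisting of the pattern in the following proof is as in \cite{Hom16}.

\begin{lemma}\label{lem:replace}
Suppose that $P$ is not a closed braid, that $r\in\bQ$, and that $M\cup P(r)$ is an $L$-space, where $M$ has torus boundary. Let $\mu,\lambda$ be a meridian and a longitude of $V$. Then $M(n\mu+\lambda)$ is an $L$-space whenever $|n|$ is sufficiently large.
\end{lemma}

\begin{proof}
A connected sum is an $L$-space exactly when its summands are, so we may assume that $M$ is irreducible. If $r$ is a cabling slope, we may discard the lens space summand and replace $P$ by $P'$, which is not a closed braid either. Thus we may assume that $P(r)$ is a knot manifold.

Suppose that $\mu\in\cL^\circ(P(r))$. For the right-handed trefoil, the slopes outside $\cL^\circ$ form the interval $[-\infty,1]$. Embed $V$ as a neighbourhood of the trefoil, with enough meridional twists that this interval lies in $\cL^\circ(P(r))$. By (F1), the image of $P$ is a satellite knot with a non-trivial $L$-space surgery. This contradicts \cite[Theorem 1.17]{BM19}.

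So $\mu\notin\cL^\circ(P(r))$. If $M$ is a knot manifold, (F1) gives $\mu\in\cL^\circ(M)$ and we are done. Otherwise $M$ is a solid torus, and all but one of its fillings are $L$-spaces.
\end{proof}

\section{Left-orderability and surgeries on satellite links}\label{sec:lo}

\subsection{Actions on the line and vertices of the dual norm ball}

Let $\Homeo_\bZ(\bR)$ be the group of increasing homeomorphisms of $\bR$ which commute with integer translations, and let $\tr$ denote translation number. It restricts to a homomorphism on every abelian subgroup. If $S$ is a compact oriented surface with non-empty boundary and $\chi(S)\le0$, and $\pi_1(S)$ acts through $\Homeo_\bZ(\bR)$, the Milnor--Wood inequality says that
\begin{equation}\label{eq:mw}
\Big|\sum_{c\subset\partial S}\tr(c)\Big|\le-\chi(S).
\end{equation}
The sum depends only on the semiconjugacy class of the action on the circle. For a Fuchsian action equality holds, and the sign of the sum is determined by the orientations.

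For knots, the next proposition is \cite[Theorem 1.5]{BGH21}. As in that paper we use a universal circle. We control the boundary tori in a different way, by attaching trefoil exteriors to them.

\begin{prop}\label{prop:circle}
Let $J$ be a non-split link other than the unknot, and let $e$ be a vertex of $J$. There is a homomorphism $\pi_1(X(J))\to\Homeo_\bZ(\bR)$ with $\tr(\mu_i)=0$ and $\tr(\lambda_i)=e_i$ for all $i$.
\end{prop}

\begin{proof}
Choose an integral class $a$, with every $a_i\ne0$, in the open cone on which $x_J$ is given by $e$. Let $S$ be a norm-minimising surface dual to $a$ with no closed components, meeting each $T_i$ in a non-empty family of coherently oriented essential curves. Attach a trefoil exterior $E_i$ to $T_i$ so that these curves bound fibres of $E_i$. This gives a closed irreducible manifold $Z$, in which $S$ caps off to a closed surface $\Sigma$.

The Thurston norm is additive along incompressible tori \cite[Proposition 3.5]{EN85}, so $\Sigma$ is norm-minimising. Each non-zero class in $H^1(Z)$ is non-zero on some $\mu_i$, hence on $E_i$, and so has positive norm. Thus $Z$ contains no non-separating torus.

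By \cite[Theorem 5.5]{Ga83}, $\Sigma$ is a union of leaves of a co-oriented taut foliation of finite depth. Its transverse invariant measures are supported on compact leaves. These leaves are non-separating, so they have genus at least two. By Candel's theorem \cite{Ca93}, all leaves are hyperbolic. The foliation therefore has a universal circle \cite[Theorem 6.2]{CD03}. This is an action of $\pi_1(Z)$ on a circle, together with an equivariant family of orientation-preserving monotone maps onto the ideal circles of the leaves in the universal cover. In particular, the group of each component of $\Sigma$ acts by a semiconjugate of a Fuchsian action, and the orientations of these actions agree.

Let $F\subset\Sigma$ be a fibre of $E_i$. The action of $\pi_1(F)$ is semiconjugate to that of the group of a finite-area hyperbolic once-punctured torus. It has a unique minimal set, and $\pi_1(E_i)$ preserves this set because it normalises $\pi_1(F)$. Collapse the complementary intervals. On the quotient circle the action of $\pi_1(F)$ is conjugate to the finite-area one, so $\partial F$ has exactly one fixed point. The abelian group $\pi_1(T_i)$ must fix this point. Hence every element of $\pi_1(T_i)$ has rotation number zero.

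The group $H_1(X(J))$ is free abelian and $H_2(X(J))$ is generated by tori. So the Euler class of the action vanishes on $X(J)$, and the action of $\pi_1(X(J))$ lifts to $\Homeo_\bZ(\bR)$. The numbers $\tr(\mu_i)$ are integers, and we alter the lift by an element of $H^1(X(J);\bZ)$ to make them zero.

The boundary of a surface dual to an integral class $b$ is homologous on $T_i$ to $b_i\lambda_i$ plus a multiple of $\mu_i$. So \eqref{eq:mw} gives $|\sum b_i\tr(\lambda_i)|\le x_J(b)$. Equality holds for $b=a$, since $S$ is an essential subsurface of $\Sigma$. After reversing the orientation of $\bR$ if necessary, the linear function $\sum b_i\tr(\lambda_i)$ is at most $x_J(b)$ everywhere and equals it at $a$. Near $a$ we have $x_J(b)=\sum e_ib_i$. Therefore $\tr(\lambda_i)=e_i$.
\end{proof}

\begin{prop}\label{prop:detect}
Let $J$ be a non-split link. If some non-split sublink $J^0$ has a vertex with no zero coordinate, then $(\mu_1,\dots,\mu_m)$ is $LO$-detected in $X(J)$.
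\end{prop}

\begin{proof}
Apply Proposition \ref{prop:circle} to $J^0$ and that vertex. Order $\pi_1(X(J^0))$ lexicographically, first by its action on an enumerated dense subset of $\bR$ and then by a left-order on the kernel. An element with positive translation number moves every point to the right, so it is positive in every conjugate of this order. On each peripheral subgroup, $\tr$ is a non-zero homomorphism which vanishes on the meridian. Thus the meridional multislope of $J^0$ is $LO$-detected.

Let $\widehat J$ and $\widehat J^0$ be the $N$-fillings of $X(J)$ and $X(J^0)$ in which $\eta_i=\mu_i$ and $\xi_i^2=\lambda_i$. By (D1), $\pi_1(\widehat J^0)$ is left-orderable, so it embeds in $\Homeo_+(\bR)$. Every element of $\Homeo_+(\bR)$ has a square root. We can therefore define a non-trivial homomorphism $\pi_1(\widehat J)\to\Homeo_+(\bR)$ from this embedding: for each component $J_j$ outside $J^0$, send $\mu_j=\eta_j$ to the identity, and send $\xi_j$ to a square root of the image of $\lambda_j$. As $\widehat J$ is irreducible, it is $LO$. Now apply (D1).
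\end{proof}

\subsection{Vertices of critical links}

\begin{prop}\label{prop:vertex}
A critical link has a vertex with no zero coordinate, unless perhaps it is of type {\rm(II)} and its linking number is odd.
\end{prop}

\begin{proof}
Suppose that $a$ has non-zero coordinates with signs $\varepsilon_i$, and that the maximum in \eqref{eq:norm} is attained at a single point $s$. The same is then true near $a$, so
\begin{equation}\label{eq:vertex}
e_i=2s_i-\varepsilon_i
\end{equation}
defines a vertex. In types (I) and (III), and in type (II) with even linking number, every $s_i$ is an integer. So every $e_i$ is odd.

Let $J$ be of type (IV), and let $\sigma$ be the largest value of $s_1$ on the support of $\HFL(J)$. By Lemma \ref{lem:top}, $\sigma\ge v_1/2+1$.

We claim that if a line parallel to $u_j$, $j\ge2$, lies in the hyperplane $s_1=\sigma$ and meets the support, then it contains two points of the support at distance at least $2$. Take a Heegaard diagram with one pair of basepoints $w_i,z_i$ on each component. Consider the complex over $\bF[U,V]$ which counts discs missing $w_i$ and $z_i$ for all $i\ne j$, with weight $U^{n_{w_j}}V^{n_{z_j}}$. It splits according to the gradings $s_i$, $i\ne j$. Let $C$ be the summand given by our line. Then $G=H_*(C/(U,V))$ is the part of $\HFL(J)$ on that line.

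Setting $(U,V)=(0,1)$ or $(1,0)$ computes two copies of $\HFL(J\setminus J_j)$, with the $i$th grading shifted by $\pm\ell_{ij}/2$ \cite[Proposition 7.1]{OS08a}. The link $J\setminus J_j$ is a Hopf forest in which $J_1$ has valence $v_1-\ell_{1j}$. Since $\sigma>v_1/2$, it follows from \eqref{eq:forest} that both specialisations of $C$ are acyclic. We thus have two spectral sequences from $G$ to zero. Their first differentials $\Phi$ and $\Psi$ are induced by the coefficients of $U$ and $V$ in the differential of $C$, and they change $s_j$ by $+1$ and $-1$ respectively. The coefficient of $UV$ in the equation $\partial^2=0$ shows that $\Phi\Psi=\Psi\Phi$ on $G$.

If the non-zero group $G$ were supported on two adjacent values of $s_j$, both $\Phi$ and $\Psi$ would be isomorphisms between the two summands. On the upper summand $\Phi\Psi$ would then be invertible while $\Psi\Phi=0$. This contradiction proves the claim.

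Now set $s_1=\sigma$ and $\varepsilon_1=1$, and choose the other coordinates in turn. Given $s_1,\dots,s_{j-1}$, consider the points of the support with these first coordinates. By the claim there is a sign $\varepsilon_j$ such that the maximum of $\varepsilon_js_j$ over them is at least $1$. Let $s_j$ attain this maximum. For small $\delta>0$, the resulting point $s$ is the unique maximiser in \eqref{eq:norm} for $a=(1,\varepsilon_2\delta,\dots,\varepsilon_m\delta^{m-1})$. The vertex \eqref{eq:vertex} satisfies $\varepsilon_ie_i\ge1$ for all $i$.
\end{proof}

\subsection{$LO$ surgeries}

\begin{thm}\label{thm:lo-general}
Let $J$ be a non-split link with a non-split sublink that has a vertex with no zero coordinate. Let $L$ be a satellite of $J$ each of whose patterns has an inner companion. Then $L(r)$ is $LO$ for every $r\in\bQ^m$ such that no $r_i$ is a cabling slope of $P_i$.
\end{thm}

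\begin{proof}
We have $L(r)=X(J)\cup P_1(r_1)\cup\dots\cup P_m(r_m)$. By Lemma \ref{lem:pattern}, each $P_i(r_i)$ is a knot manifold in which $\mu_i$ is $LO$-detected. The result follows from Proposition \ref{prop:detect} and (D2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lo}]
Choose a critical sublink of $J$. By the hypothesis on linking numbers and Proposition \ref{prop:vertex}, it has a vertex with no zero coordinate. Apply Theorem \ref{thm:lo-general}.
\end{proof}

\begin{remark}\label{rem:gap}
Suppose that a non-split link is not a Hopf forest and that Theorem \ref{thm:lo-general} does not apply to it. Then each of its critical sublinks consists of two unknots with odd linking number of absolute value at least $3$, and has all its vertices on the coordinate axes. The closure of the braid $\sigma_1\sigma_2^{-1}$ together with its axis is an example. By Theorem \ref{thm:nls}, the $L$-space conjecture predicts the conclusion of Theorem \ref{thm:lo} for these links too. We have not proved it.
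\end{remark}

\section{Non-$L$-spaces and surgeries on satellite links}\label{sec:nls}

Say that $J$ has \emph{property $(\star)$} if, for every numbering of its components, the integer surgery $J(n_1,\dots,n_m)$ is an $L$-space whenever
$$0\ll|n_m|\ll\dots\ll|n_2|\ll|n_1|.$$
Here the signs are arbitrary, and the lower bound for $|n_i|$ may depend on $n_{i+1},\dots,n_m$.

\begin{thm}\label{thm:large}
A link with property $(\star)$ is a Hopf forest.
\end{thm}

We first deduce the result we want from this.

\begin{proof}[Proof of Theorem \ref{thm:nls}]
Suppose that $L(r)=X(J)\cup P_1(r_1)\cup\dots\cup P_m(r_m)$ is an $L$-space. By Lemma \ref{lem:replace}, it remains one when $P_m(r_m)$ is replaced by a solid torus of slope $n_m$, provided that $|n_m|$ is large. Replace $P_{m-1}(r_{m-1}),\dots,P_1(r_1)$ in turn in the same way. The numbering was arbitrary, so $J$ has property $(\star)$. By Theorem \ref{thm:large} it is a Hopf forest.
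\end{proof}

\subsection{Large surgeries and Floer simple knots}

Let $J$ have property $(\star)$, with $m\ge2$, and put $J'=J\setminus J_1$. Call $n=(n_2,\dots,n_m)$ \emph{admissible} if $0\ll|n_m|\ll\dots\ll|n_2|$ in the sense above. Then $J(n_1,n)$ is an $L$-space for all large $|n_1|$. We are free to require also that every $|n_i|$ exceeds a constant depending only on $J$, and we do so whenever convenient.

Let $M$ be the exterior of $J_1$ in the rational homology sphere $W=J'(n)$. Let $a\in H^1(M;\bR)\subset H^1(X(J);\bR)$ be the class with $a_1=1$. It is determined by the equations $n_ia_i+\sum_j\ell_{ij}a_j=0$ for $i\ge2$. Hence
\begin{equation}\label{eq:limit}
a\to u_1\quad\text{and}\quad a(\lambda_1)\to0\qquad\text{as }\min_{i\ge2}|n_i|\to\infty.
\end{equation}
Let $\|b\|_A$ be the breadth of the multivariable Alexander polynomial $\Delta_J$ with respect to $b$. This is a seminorm on $H^1(X(J);\bR)$.

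\begin{lemma}\label{lem:compare}
Let $n$ be admissible.
\begin{enumerate}
\item We have $\mu_1\in\cL^\circ(M)$. In particular $W$ is an $L$-space, so $J'$ has property $(\star)$.
\item Let $K\subset X(J')$ be a knot with the same linking numbers with $J'$ as $J_1$, and let $M_K$ be its exterior in $W$. Then $x_M(a)\le x_{M_K}(a)\le x_{K\cup J'}(a)$, where classes are identified by their coordinates.
\item We have $\|a\|_A\le x_M(a)+\sum_{i\ge2}|a_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational longitude of $M$ is not $\mu_1$, and $\cL(M)$ contains all large integers of both signs. So (F2) gives (1).

By (F3), $J_1$ is Floer simple in $W$. It is homologous to $K$ there, so (F4) gives the first inequality in (2). The second follows by capping off surfaces with meridian discs of the filling solid tori.

For (3), let $\iota\colon H_1(X(J))\to H_1(M)$ be induced by inclusion. Its kernel is generated by the classes $n_i\mu_i+\lambda_i$, $i\ge2$. Every non-zero element of the kernel has a coordinate of absolute value at least $\min_{i\ge2}(|n_i|-v_i)$. So $\iota$ is injective on the support of $\Delta_J$, and $\iota(\Delta_J)$ has breadth $\|a\|_A$. The core of the $i$th filling is homologous to $\pm\mu_i$. The Dehn filling formula for torsion \cite[VII.1]{Tu02} gives, up to a unit $\pm h$ with $h\in H_1(M)$,
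$$(1-[\mu_1])\,\iota(\Delta_J)=(1-[\mu_1])\,\tau(M)\prod_{i\ge2}(1-[\mu_i]).$$
The left side has breadth $1+\|a\|_A$. By (F3), the right side has breadth at most $1+x_M(a)+\sum_{i\ge2}|a_i|$.
\end{proof}

\subsection{Links with property $(\star)$}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $J$ be a counterexample with as few components as possible. By Lemma \ref{lem:compare}(1), property $(\star)$ passes to sublinks, so $J$ is critical. We rule out the four types in turn.

\medskip\noindent\textbf{Type (I).} By (F2) and (F3), $J$ is a Floer simple knot in $S^3$. By (F4) it has rational genus zero, so it is the unknot.

\medskip\noindent\textbf{Type (II).} Orient $J$ so that $\ell=\ell_{12}\ge2$. Here $a=(1,-\ell/n_2)$. Since $J_2$ is unknotted, there are knots $K_+$ and $K_-$, each with linking number $\ell$ with $J_2$, such that $K_\pm\cup J_2$ is the torus link $T(2,\pm2\ell)$ as an unoriented link. The exterior of $K_\pm\cup J_2$ is Seifert fibred over an annulus with one cone point of order $\ell$, and its regular fibre has class $\ell(\mu_1\pm\mu_2)$. Its norm is therefore $(\ell-1)|a_1\pm a_2|$, and is realised by horizontal surfaces.

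Choose the sign which makes this norm smaller. Capping off a horizontal surface along $T_2$ lowers its normalised complexity by $|a_2|$, since $|n_2|$ is large. Lemma \ref{lem:compare}(2) thus gives
$$x_M(a)\le(\ell-1)(1-|a_2|)-|a_2|.$$
By Lemma \ref{lem:compare}(3), $\|a\|_A<\ell-1$. This holds for both $n_2$ and $-n_2$, so $\|u_1\|_A<\ell-1$ by convexity. But Torres' formula says that $\Delta_J(t,1)=1+t+\dots+t^{\ell-1}$ up to a unit. Hence $\|u_1\|_A\ge\ell-1$, a contradiction.

\medskip\noindent\textbf{Type (III).} Let $J_p$ and $J_q$ be the neighbours of $J_1$ in the cycle. Let $K$ be a band sum of meridians of $J_p$ and $J_q$ which has the same linking numbers as $J_1$ and bounds a disc meeting $J'$ twice. Then $x_{K\cup J'}(u_1)\le1$. By Lemma \ref{lem:compare}(2) and \eqref{eq:limit}, we may assume that $x_M(a)<3/2$ and $|a(\lambda_1)|<1/4$ for all admissible $n$.

We claim that the slopes $\pm1$ lie in $\cL(M)$. The rational longitude of $M$ has slope $-a(\lambda_1)$, so this is clear if $\cL(M)$ is its complement. Otherwise let $d=\alpha\mu_1+\beta\lambda_1$ represent an endpoint, as in (F2). We have $\beta\ne0$ because $\mu_1$ is an interior point. Moreover $|\alpha+\beta a(\lambda_1)|<3/2$, so
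$$|\alpha/\beta|<\frac{3}{2|\beta|}+\frac14.$$
If $|\beta|\ge2$, this gives $|\alpha/\beta|<1$. If $|\beta|=1$, it gives $|\alpha|\le1$. So both endpoints lie in $[-1,1]$. The closed interval $\cL(M)$ contains $\infty$, and the claim follows.

The component $J_1$ is unknotted, so $\pm1$-surgery on it turns $J'$ into a link $J^\pm$ in $S^3$. By the claim, $J(\pm1,n)$ is an $L$-space for every admissible $n$, whatever the numbering of $J'$. This manifold is a surgery on $J^\pm$ whose coefficients differ from the $n_i$ by at most $1$. So $J^+$ and $J^-$ have property $(\star)$. They have $m-1$ components, and are therefore Hopf forests. However, passing from $J'$ to $J^\pm$ changes $\ell_{pq}$ by $\mp\ell_{1p}\ell_{1q}$ and preserves the other linking numbers. If $m\ge4$, the new linking graph is a cycle. If $m=3$, one of $J^\pm$ has linking number $\pm2$. Both are impossible for a Hopf forest.

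\medskip\noindent\textbf{Type (IV).} Let $K$ be a split unknot if $v_1=0$, and a meridian of the neighbour of $J_1$ if $v_1=1$. Then $x_{K\cup J'}(u_1)=0$. Parts (2) and (3) of Lemma \ref{lem:compare}, together with \eqref{eq:limit}, give
\begin{equation}\label{eq:flat}
\|u_1\|_A=0.
\end{equation}

The link $J$ has $L$-space surgeries with all coefficients positive and arbitrarily large. By the large surgery formula it is an $L$-space link, as are its sublinks \cite{Li17}. We recall the following facts about such links from \cite{GN15} and \cite[\S3]{BG18}. Each filtration subcomplex $A^-_s$ of the link Floer complex has homology $\bF[U]$, with generator in a degree written $-2H_J(s)$. The inclusion $A^-_{s-u_1}\to A^-_s$ induces multiplication by $U^{D(s)}$, where
$$D(s)=H_J(s-u_1)-H_J(s).$$
For large $s_j$, the value $H_J(s)$ equals that of $H_{J\setminus J_j}$ at $(s_i-\ell_{ij}/2)_{i\ne j}$. The group $HFL^-(J,s)$ is the homology of the iterated cone of the cube of inclusions among the $A^-_{s-u_B}$, where $B\subset\{1,\dots,m\}$ and $u_B=\sum_{i\in B}u_i$. Its Euler characteristic is
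\begin{equation}\label{eq:chi}
\pm\sum_{B\subset\{2,\dots,m\}}(-1)^{|B|}D(s-u_B).
\end{equation}
Up to sign this is the coefficient of $t^s$ in $(t_1\cdots t_m)^{1/2}\Delta_J$, where $\Delta_J$ is symmetrised.

Fix a value $s_1>v_1/2$ of the first grading, so that $s_1\ge1$. By \eqref{eq:flat}, the sum \eqref{eq:chi} vanishes for all $s_2,\dots,s_m$. Also $D(s)=0$ when some $s_j$ with $j\ge2$ is large. Indeed, $s_1-\ell_{1j}/2$ exceeds half the valence of $J_1$ in the Hopf forest $J\setminus J_j$, so by \eqref{eq:forest} the corresponding inclusion for that link is a quasi-isomorphism. Downward induction on $s_2,\dots,s_m$, using \eqref{eq:chi}, now shows that $D(s)=0$ whenever $s_1>v_1/2$.

For such $s$, every edge of the cube in the first direction is a quasi-isomorphism, so $HFL^-(J,s)=0$. The group $\HFL(J,s)$ is computed by an iterated cone of the complexes for $HFL^-(J,s+u_B)$, so it vanishes too. This contradicts Lemma \ref{lem:top}.
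\end{proof}

\section{Satellites of Hopf forests}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Surgery on a split union is a connected sum, so it is enough to consider a Hopf forest whose linking graph is a tree. Choose a root. We show by induction on the number of components that there are integer coefficients on the other components of $L$ for which every sufficiently large integer coefficient on the root gives an $L$-space.

For one component this is the familiar statement about the right-handed trefoil. In general, deleting the root leaves a split union of smaller links $L^1,\dots,L^k$ of the same kind, rooted at the neighbours of the old root. By induction and (F2), $L^i$ has an integer $L$-space surgery $W_i$ in which the coefficient on its root is an interior $L$-space slope. A meridian $K_i$ of that root is isotopic in $W_i$ to the core of the surgery solid torus. So $K_i$ is Floer simple by (F3).

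After these surgeries the root of $L$ is the knot
$$T(2,3)\,\#\,K_1\,\#\cdots\#\,K_k\ \subset\ W_1\,\#\cdots\#\,W_k.$$
Each $K_i$ has a single knot Floer generator in each $\mathrm{Spin}^c$ structure. By the K\"unneth formula, the knot Floer complex of the connected sum in each $\mathrm{Spin}^c$ structure is a shifted copy of that of the trefoil. The large surgery formula for rationally null-homologous knots then shows that all sufficiently large integer surgeries on it are $L$-spaces; see \cite[\S\S4--5]{OS11} for both formulas. This completes the induction.

The exterior of $L$ is a graph manifold. So the $L$-space just constructed is a connected sum of graph manifolds, each of which is an $L$-space. None of these is $LO$ \cite{BGW13, BC17, HRRW20}, and hence neither is their sum.
\end{proof}

\end{document}
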